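\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\def\rr{{\mathbb R}}
\def\rn{{\mathbb R^n}}
\def\ez{\epsilon}
\def\bv{\mathbf v}
\def\bu{\mathbf u}
\def\br{\mathbf r}
\def\cw{\mathcal W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\Large\bf Weighted Korn inequality characterizes John domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}\small
{\bf Abstract.} Fix $1<p<\infty$ and $a\ge p$. We prove that a bounded domain
$\Omega\subset\rn$ is a John domain if and only if it supports the $L^p$ Korn
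inequality with the weight $\dist(\cdot,F)^a$ for every closed
$F\subset\partial\Omega$. No separation property or other hypothesis on the domain is
needed. If the boundary has dimension at most $d<n$ in a uniform sense, then the single
weight $\dist(\cdot,\partial\Omega)^a$ characterizes John domains as soon as
$a\ge p-n+d$. Both bounds on $a$ are sharp. For Ahlfors regular boundaries we also show
that below the critical exponent, and in particular without a weight, the Korn
inequality follows from the relative isoperimetric inequality.
\end{minipage}
\end{center}

\section{Introduction}

Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain and let $1<p<\infty$. The strain of
a vector field $\bv$ is $\ez(\bv)=\frac12(D\bv+D\bv^T)$. For a nonempty closed set
$F\subset\rn\setminus\Omega$ put $\rho_F=\dist(\cdot,F)$, and put
$\rho=\rho_{\partial\Omega}$. For $a\ge0$ we consider the weighted Korn inequality
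$$
\|D\bv\|_{L^p(\Omega,\rho_F^a)}\le C\left\{\|\ez(\bv)\|_{L^p(\Omega,\rho_F^a)}
+\|\bv\|_{L^p(\Omega,\rho_F^a)}\right\}.\leqno(K_{p,a,F})
$$
When $F=\partial\Omega$ we call it $(K_{p,a})$. The case $a=0$ is Korn's second
inequality of linear elasticity.

Acosta, Dur\'an and Muschietti \cite{adm06} established Korn's inequality on John
domains. Diening, R\r u\v zi\v cka and Schumacher \cite{drs10} added Muckenhoupt
weights, and L\'opez-Garc\'ia \cite{lg18} treated all nonnegative powers of $\rho$. The
weights $\rho_F^a$ with $F\subset\partial\Omega$ are used on John domains in
\cite{hl19}. On H\"older domains, $s$-John domains and domains with a quasihyperbolic
boundary condition, one has in general only inequalities with different powers of $\rho$
on the two sides; see \cite{adl06,jk15}.

Jiang and Kauranen \cite{jk15} asked which geometric property corresponds to the Korn
inequality. In \cite{jk17} they showed that it is the John condition, provided that
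$\Omega$ has the separation property of Buckley and Koskela \cite{bk95}. They also
showed that for $a=0$ some such hypothesis is necessary. The separation property holds
for finitely connected plane domains, but it fails already for flat cusps in $\rr^3$. It
is also assumed in related converse results, such as \cite{jkk14,hllw26,swz26}. See
\cite{dfs23} for a discussion of the problem for general domains.

We answer the question for the weighted inequality on arbitrary domains. Our main result,
Theorem \ref{t2.1}, says that for any fixed $a\ge p$,
$$
\Omega\ \text{is a John domain}\quad\Longleftrightarrow\quad
(K_{p,a,F})\ \text{holds for every closed}\ F\subset\partial\Omega .
$$
If $\partial\Omega$ is porous, then $F=\partial\Omega$ is enough. If $\partial\Omega$ is
Ahlfors $d$-regular with $d<n$, then $(K_{p,a})$ is equivalent to the John condition for
all $a\ge p-n+d$, even if it is assumed only for compactly supported fields (Theorem
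\ref{t2.2}). Neither bound on $a$ can be lowered, and porosity cannot be omitted.

The proofs in \cite{jk15,jk17} rotate a part of the domain that is cut off by a ball.
Without the separation property there may be no such part. The John condition can fail
because $\Omega$ contains a large framework of thin bars, and a triangulated framework is
stiff. We show that no framework is stiff on all scales: the Korn inequality fails for
every nonzero measure with porous support (Proposition \ref{p2.2}). A blow-up argument
then gives the John condition.

For $d=n-1$ the critical exponent is $a=p-1$. Below it, parts of the domain can be held
together through a sieve of arbitrarily small holes, and the John condition is no longer
necessary. Theorem \ref{t3.1} shows that in this range a scalar condition suffices. If
$\partial\Omega$ is Ahlfors $(n-1)$-regular and $\Omega$ satisfies the relative
isoperimetric inequality, then $(K_{p,a,F})$ holds for all $p>1$ and $0\le a<p-1$. This
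includes the classical Korn inequality. We do not claim that the condition is necessary,
and we do not characterize the domains on which the unweighted inequality holds.

Section 2 contains the characterizations of John domains, Section 3 treats isoperimetric
domains, and Section 4 gives the examples.

The letters $C,c$ stand for positive constants whose values may change between
occurrences. Matrices carry the Frobenius norm, and $(x\otimes y)_{ij}=x_iy_j$. A rigid
motion is a map $x\mapsto Sx+b$ with $S$ skew-symmetric. For a weight $w$ we write
$w(E)=\int_Ew\,dx$.

\section{Korn inequality and John condition}

In this section we state and prove the two characterizations.

The inequality $(K_{p,a,F})$ is understood for all
$\bv\in W^{1,p}_{\rm loc}(\Omega)^n$ with $\bv,D\bv\in L^p(\Omega,\rho_F^a)$. For the
same fields we consider the stronger inequality
$$
\inf_{S=-S^T}\|D\bv-S\|_{L^p(\Omega,\rho_F^a)}\le
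C\|\ez(\bv)\|_{L^p(\Omega,\rho_F^a)}.\leqno(\widetilde K_{p,a,F})
$$
It implies $(K_{p,a,F})$. Indeed, integrating $D\bv-S$ against a bump function in a cube
$Q\subset\subset\Omega$ gives $|S|\le C(\|D\bv-S\|_{L^p(Q)}+\|\bv\|_{L^p(Q)})$.

\begin{defn}
A bounded domain $\Omega$ is a \emph{John domain} if there are $x_0\in\Omega$ and $c>0$
such that every $x\in\Omega$ is the initial point of a curve $\gamma$ in $\Omega$,
parametrized by arclength and ending at $x_0$, with $\rho(\gamma(t))\ge ct$.
\end{defn}

\begin{defn}
A closed set $\Sigma\subset\rn$ is \emph{porous} if there are $c,r_0>0$ such that every
ball of radius $r\le r_0$ contains a ball of radius $cr$ disjoint from $\Sigma$. For
$n-1\le d\le n$, we say that $\partial\Omega$ satisfies $(D_d)$ if
$$
|\{y\in B(x,r):\ \rho(y)<t\}|\le C_0\,t^{n-d}r^d,\qquad x\in\rn,\ 0<t\le r.\leqno(D_d)
$$
\end{defn}

Every domain satisfies $(D_n)$, and an Ahlfors $d$-regular boundary satisfies $(D_d)$. If
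$d<n$, then $(D_d)$ with a small ratio $t/r$ shows that $\partial\Omega$ is porous.

\begin{thm}\label{t2.1}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain, $1<p<\infty$ and $a\ge p$. The
following conditions are equivalent.

(i) $\Omega$ is a John domain.

(ii) $(K_{p,a,F})$ holds for every nonempty closed $F\subset\partial\Omega$, with a
constant that may depend on $F$.

(iii) $\partial\Omega$ is porous and $(K_{p,a})$ holds.

(iv) For all $1<q<\infty$ and $b\ge0$, $(\widetilde K_{q,b,F})$ holds for every nonempty
closed $F\subset\partial\Omega$, with a constant independent of $F$.
\end{thm}

\begin{thm}\label{t2.2}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain whose boundary satisfies $(D_d)$
with $d<n$. Let $1<p<\infty$ and $a\ge p-n+d$. The following conditions are equivalent.

(i) $\Omega$ is a John domain.

(ii) $(K_{p,a})$ holds.

(iii) $(K_{p,a})$ holds for all $\bv\in C_0^\infty(\Omega)^n$.
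\end{thm}

\begin{rem}
By \cite[Theorems 2.1 and 3.1]{jk15}, the Poincar\'e inequality
$$\inf_{c\in\rr}\int_\Omega|u-c|^p\rho^a\,dx\le C\int_\Omega|\nabla u|^p\rho^{a+p}\,dx$$
holds on John domains and implies $(K_{p,a})$ on any bounded domain. The converse in
\cite[Section 2.2]{jk15} yields only the weight $\rho^a$ on the right. Under the
hypotheses of Theorem \ref{t2.2} we obtain the full converse.
\end{rem}

\subsection{Korn inequality from John condition}

The following statement is proved by a standard chaining argument; compare
\cite{drs10,lg18}. We give the proof because its ingredients are needed later.

\begin{prop}\label{p2.1}
Let $\Omega$ be a John domain, $1<p<\infty$ and $a\ge0$. Then $(\widetilde K_{p,a,F})$
holds for all $\bv\in W^{1,p}_{\rm loc}(\Omega)^n$ and all nonempty closed
$F\subset\rn\setminus\Omega$, with a constant independent of $F$.
\end{prop}

Until the proof of the proposition, $\Omega$ is any bounded domain. Let $\cw$ be a
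Whitney decomposition of $\Omega$ into closed dyadic cubes \cite{st70}. A cube $Q\in\cw$
has center $x_Q$ and side $\ell(Q)$, and $\sqrt n\,\ell(Q)\le\rho\le5\sqrt n\,\ell(Q)$ on
$Q$. The cubes $Q^*=\frac98Q$ lie in $\Omega$ and have bounded overlap. Put $w=\rho_F^a$.
Since $\rho_F$ is $1$-Lipschitz and $\rho_F\ge\rho$ in $\Omega$,
\begin{equation}\label{2.1}
w\sim w(x_Q)\ \text{ on }Q^*,\qquad
w\le C\lambda^aw(x_Q)\ \text{ on }\lambda Q\quad(\lambda\ge1).
\end{equation}

Given $\bv$, let $\bv_Q$ and $S_Q$ be the averages over $Q$ of $\bv$ and of
$D\bv-\ez(\bv)$. Put
$$\br_Q(x)=\bv_Q+S_Q(x-x_Q),\qquad g_Q=\Big(\fint_{Q^*}|\ez(\bv)|^p\,dx\Big)^{1/p}.$$
The classical Korn and Poincar\'e inequalities on cubes give
\begin{equation}\label{2.2}
\Big(\fint_{Q^*}|D\bv-S_Q|^p\,dx\Big)^{1/p}
+\frac1{\ell(Q)}\Big(\fint_{Q^*}|\bv-\br_Q|^p\,dx\Big)^{1/p}\le Cg_Q .
\end{equation}
If $P,Q\in\cw$ touch, then comparison on $P^*\cap Q^*$ gives
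\begin{equation}\label{2.3}
|S_Q-S_P|+\ell(Q)^{-1}|\br_Q(x_Q)-\br_P(x_Q)|\le C(g_Q+g_P).
\end{equation}
By \eqref{2.1} and \eqref{2.2}, every matrix $S$ satisfies
\begin{equation}\label{2.4}
\int_\Omega|D\bv-S|^pw\,dx\le C\int_\Omega|\ez(\bv)|^pw\,dx
+C\sum_{Q\in\cw}|S_Q-S|^pw(Q).
\end{equation}

Fix $Q_0\in\cw$ and $\ell_0>0$. Join each of the finitely many cubes with
$\ell(Q)\ge\ell_0$ to $Q_0$ by a chain of touching cubes. By \eqref{2.1}, the cubes $P$
in these chains satisfy $w(\Omega)\le Cw(P)$. Hence \eqref{2.3} gives, with $C$
independent of $F$,
\begin{equation}\label{2.5}
w(\Omega)\max_{\ell(Q)\ge\ell_0}|S_Q-S_{Q_0}|^p\le C\int_\Omega|\ez(\bv)|^pw\,dx .
\end{equation}

For $\Lambda\ge1$, let $\cw_\Lambda(Q)$ be the set of $Q'\in\cw$ with
$Q'\subset\Lambda Q$ and $\ell(Q')\ge2\ell(Q)$. A maximum over the empty set is zero.

\begin{lem}\label{l2.1}
Suppose that the numbers $m_Q,h_Q\ge0$ satisfy
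$m_Q\le h_Q+\max_{Q'\in\cw_\Lambda(Q)}m_{Q'}$ whenever $\ell(Q)<\ell_0$. Then, with
$C=C(n,p,a,\Lambda)$,
$$\sum_{Q\in\cw}m_Q^p\,w(Q)\le C\sum_{\ell(Q)<\ell_0}h_Q^p\,w(Q)
+Cw(\Omega)\max_{\ell(Q)\ge\ell_0}m_Q^p .$$
\end{lem}

\begin{proof}
Iterate the hypothesis, starting from $Q$. The sides at least double at each step, so
every cube $P$ that occurs satisfies $Q\subset(\Lambda+1)P$. Hence for $x\in Q$,
$$m_Q\le\max_{\ell(P)\ge\ell_0}m_P+\sum_{\ell(P)<\ell_0}h_P\chi_{(\Lambda+1)P}(x).$$
By \eqref{2.1}, $w(x)^{1/p}$ times the last sum is at most
$C\sum_Pc_P\chi_{(\Lambda+1)P}(x)$, where $c_P=h_Pw(x_P)^{1/p}$. It remains to use the
inequality
$\|\sum c_P\chi_{\lambda P}\|_{L^p}\le C(n,p,\lambda)\|\sum c_P\chi_P\|_{L^p}$ for
$c_P\ge0$; see \cite[Lemma 4.2]{bo88}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p2.1}]
Let $\ell_0$ be small and $\ell(Q)<\ell_0$. Follow the John curve from $x_Q$ up to the
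time $10\sqrt n\,\ell(Q)/c$. On this arc $\rho\sim\ell(Q)$, and the arc ends in a cube
$Q'$ with $\ell(Q')\ge2\ell(Q)$. So $Q$ is joined to $Q'$ by a chain $\mathcal C(Q)$ of
boundedly many touching cubes. They have size comparable to $\ell(Q)$ and lie in
$\Lambda Q$, where $\Lambda$ is independent of $Q$.

By \eqref{2.3}, Lemma \ref{l2.1} applies with $m_Q=|S_Q-S_{Q_0}|$ and
$h_Q=C\sum_{P\in\mathcal C(Q)}g_P$. Each $P$ belongs to boundedly many chains, and
$w(P)\sim w(Q)$ for $P\in\mathcal C(Q)$. Therefore
$\sum h_Q^pw(Q)\le C\int_\Omega|\ez(\bv)|^pw\,dx$. Now use \eqref{2.4} and \eqref{2.5}.
\end{proof}

\subsection{Korn inequality fails on porous sets}

The next result is the main tool for the converse direction.

\begin{prop}\label{p2.2}
Let $B=B(0,1)\subset\rn$, $n\ge2$, and $1<p<\infty$. Let $\mu\ne0$ be a finite Borel
measure on $B$ that is concentrated on a closed porous set $\Sigma$. Then there is no
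constant $K$ such that
\begin{equation}\label{2.6}
\|D\bv\|_{L^p(\mu)}\le K\|\ez(\bv)\|_{L^p(\mu)}
\qquad\text{for all }\bv\in C_0^\infty(B)^n .
\end{equation}
\end{prop}

We first find a vector field that is normal to $\mu$ in the sense of Bouchitt\'e,
Buttazzo and Seppecher \cite{bbs97}. This amounts to the non-closability of the gradient
in $L^p(\mu)$. For general singular measures, non-closability is a deep fact
\cite{dpr16,abm25}, but for porous sets it has a short proof. We then bend $\mu$ along
this field, imitating the Kirchhoff--Love displacement of a plate.

\begin{proof}
\emph{Step 1. There are $\zeta\in L^p(\mu)^n$, $\zeta\ne0$, and $f_k\in C_0^\infty(B)$
such that $f_k\to0$ uniformly and $\nabla f_k\to\zeta$ in $L^p(\mu)$.}

Choose $0\le\eta\in C_0^\infty(B)$ with $m=\int\eta\,d\mu>0$. Let $c$ be the porosity
constant. For small $t>0$, let $\psi$ be the standard even mollifier of radius $ct/2$,
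and put $g=(\eta\mu)*\psi$. Tile $\rn$ by cubes of side $2t$. In each of them $g$
vanishes on a ball of radius $ct/2$. We apply the Poincar\'e inequality in each cube and
sum:
$$m=\int_\rn g\,dx\le Ct\int_\rn|\nabla g|\,dx .$$
So there are an index $i$ and a constant $c_1>0$ such that
$t\int|\partial_ig|\,dx\ge c_1$ along a sequence $t\to0$.

Put $h=-t\,\psi*\operatorname{sgn}(\partial_ig)$. Then $|h|\le t$, $|\nabla h|\le C$, and
$$\int\eta\,\partial_ih\,d\mu=t\int_\rn|\partial_ig|\,dx\ge c_1 .$$
Thus the functions $\eta h$ tend to zero uniformly, have bounded gradients, and satisfy
$\int\partial_i(\eta h)\,d\mu\ge c_1-Ct$. A subsequence of their gradients converges
weakly in $L^p(\mu)$ to a field $\zeta$ with $\int\zeta_i\,d\mu\ge c_1$. By Mazur's
lemma, suitable convex combinations $f_k$ have the required properties.

\emph{Step 2.} Assume \eqref{2.6}. For $\mathbf z\in C_0^\infty(B)^n$ and
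$\phi\in C^\infty(\rn)$, consider the fields $\bv_k=\phi\,\mathbf z-f_k\nabla\phi$. In
$L^p(\mu)$,
$$D\bv_k\to\big[\zeta\otimes\nabla\phi-\nabla\phi\otimes\zeta\big]
+\big[(\mathbf z-\zeta)\otimes\nabla\phi+\phi D\mathbf z\big].$$
The first bracket is skew-symmetric. Hence \eqref{2.6} gives
$$\|\zeta\otimes\nabla\phi-\nabla\phi\otimes\zeta\|_{L^p(\mu)}\le(K+1)
\|(\mathbf z-\zeta)\otimes\nabla\phi+\phi D\mathbf z\|_{L^p(\mu)} .$$
Use this with $\phi=\lambda^{-1}\sin(\lambda x_j)$ and with
$\phi=\lambda^{-1}\cos(\lambda x_j)$, and add. Since $|\sin|+|\cos|\ge1$,
$$\|\zeta\otimes e_j-e_j\otimes\zeta\|_{L^p(\mu)}\le2(K+1)
\big(\|\mathbf z-\zeta\|_{L^p(\mu)}+\lambda^{-1}\|D\mathbf z\|_{L^p(\mu)}\big).$$
Let $\lambda\to\infty$, and then let $\mathbf z\to\zeta$ in $L^p(\mu)$. It follows that
$\zeta$ is parallel to $e_j$ $\mu$-almost everywhere, for every $j$. Since $n\ge2$, we
get $\zeta=0$, a contradiction.
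\end{proof}

\subsection{Korn inequality implies John condition}

We use the following local form of the John condition. For $x\in\Omega$ and
$\Lambda\ge2$, let $U(x,\Lambda)$ be the component containing $x$ of the open set
$$\{y\in\Omega\cap B(x,\Lambda\rho(x)):\ \rho(y)>\rho(x)/\Lambda\}.$$

\begin{lem}\label{l2.2}
Suppose there are $\Lambda\ge2$ and $r_0>0$ such that, whenever $x\in\Omega$ and
$\rho(x)<r_0$, the set $U(x,\Lambda)$ contains a point $x'$ with $\rho(x')=2\rho(x)$.
Then $\Omega$ is a John domain.
\end{lem}

\begin{proof}
Let $r=\rho(x)<r_0$ and join $x$ to $x'$ in $U(x,\Lambda)$. Consider the cubes of a grid
with diameter $r/(2\Lambda)$ that meet this curve. Their number is at most
$C(n,\Lambda)$, their union is connected, and $\rho\ge r/(2\Lambda)$ on it. So $x$ and
$x'$ are joined by a curve of length at most $Cr$ on which $\rho\ge r/(2\Lambda)$.

Repeat this from $x'$ until the compact set $\{y\in\Omega:\rho(y)\ge r_0\}$ is reached.
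The points of that set can be joined to a fixed $x_0$ by curves of bounded length on
which $\rho$ is bounded below. At the $j$-th step the total length is at most $C2^jr$,
and $\rho\ge2^{j-2}r/\Lambda$. Hence the concatenation is a John curve.
\end{proof}

\begin{prop}\label{p2.3}
Suppose that $\partial\Omega$ is porous and satisfies $(D_d)$ for some $d\le n$, and let
$a\ge p-n+d$. If $(K_{p,a})$ holds for all $\bv\in C_0^\infty(\Omega)^n$, then $\Omega$
is a John domain.
\end{prop}

\begin{proof}
Let $K$ be the constant in $(K_{p,a})$. By mollification, the inequality holds for
Lipschitz fields with compact support in $\Omega$. Assume that $\Omega$ is not John. For
each $k\ge1$ choose $\Lambda_k\ge4^{k+1}$ with
\begin{equation}\label{2.7}
4^{k(n+p)}(\log\Lambda_k)^{1-p}\le1/k .
\end{equation}
By Lemma \ref{l2.2}, there is $x_k\in\Omega$ with $r_k=\rho(x_k)<8^{-k}$ such that
$\rho<2r_k$ on $U(x_k,\Lambda_k)$.

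Apply the map $y\mapsto(y-x_k)/r_k$. Let $\Omega_k$ and $U_k$ be the images of $\Omega$
and $U(x_k,\Lambda_k)$, and let $\rho_k=\dist(\cdot,\partial\Omega_k)$. Then
$\rho_k(0)=1$, $\rho_k<2$ on $U_k$, and $(D_d)$ holds with the same constant. In the
norm of $L^p(\Omega_k,\rho_k^a)$ we have
\begin{equation}\label{2.8}
\|D\bv\|\le K\{\|\ez(\bv)\|+r_k\|\bv\|\}.
\end{equation}

\emph{Step 1. Cutting off $U_k$.} On $B(0,\Lambda_k)$ define
$$\varphi_k=\min\Big\{1,\frac{\log(\Lambda_k\rho_k)}{\log\Lambda_k}\Big\}
\ \text{ in }U_k,\qquad\varphi_k=0\ \text{ elsewhere}.$$
Since $\rho_k=1/\Lambda_k$ on $\partial U_k\cap B(0,\Lambda_k)$, the function
$\varphi_k$ is Lipschitz. Its gradient vanishes almost everywhere outside
$\{1/\Lambda_k<\rho_k<1\}$ and is at most $(\rho_k\log\Lambda_k)^{-1}$. Split this set
into the layers $\{2^{-j-1}\le\rho_k<2^{-j}\}$. There are at most $C\log\Lambda_k$ of
them. By $(D_d)$, the integral of $\rho_k^{a-p}$ over the part of a layer in $B(0,4^k)$
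is at most $C2^{-j(a-p+n-d)}4^{kd}\le C4^{kn}$. Hence, by \eqref{2.7},
\begin{equation}\label{2.9}
4^{kp}\int_{B(0,4^k)}|\nabla\varphi_k|^p\rho_k^a\,dy\le C/k .
\end{equation}

\emph{Step 2. The limit measure.} Let $m_k=\varphi_k^p\rho_k^a\,dy$. On $B(0,1/2)$ we
have $\varphi_k\ge1/2$ and $\rho_k\ge1/2$. Therefore
$$m_k(B(0,2^k))\ge c,\qquad m_k(B(0,4^k))\le C4^{kn}.$$
So there is $t_k\in\{2^{k+1},2^{k+2},\dots,4^k\}$ with
$m_k(B(0,t_k))\le M\,m_k(B(0,t_k/2))$, where $M$ does not depend on $k$. Define
probability measures on $B=B(0,1)$ by
$$\mu_k(E)=m_k(t_kE)/m_k(B(0,t_k)).$$
A subsequence converges vaguely in $B$ to a measure $\mu$, and
$\mu(\overline{B(0,1/2)})\ge1/M$.

Given $\bv\in C_0^\infty(B)^n$, apply \eqref{2.8} to the field
$t_k\varphi_k(y)\bv(y/t_k)$. It is Lipschitz and has compact support in $\Omega_k$.
Using \eqref{2.9} and $m_k(B(0,t_k))\ge c$, we obtain
$$\|D\bv\|_{L^p(\mu_k)}\le K\|\ez(\bv)\|_{L^p(\mu_k)}
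+C\|\bv\|_\infty\big(k^{-1/p}+r_kt_k\big).$$
Since $r_kt_k\le2^{-k}$, the measure $\mu$ satisfies \eqref{2.6}.

\emph{Step 3. The support of $\mu$ is porous.} Let $c$ be the porosity constant of
$\partial\Omega$, and fix a ball $B(x,t)$ with $t\le1$. Since $r_kt_k\to0$, for large
$k$ this ball contains a ball $B(z_k,ct)$ disjoint from $t_k^{-1}\partial\Omega_k$. The
measure $\mu_k$ is concentrated within distance $2/t_k$ of $t_k^{-1}\partial\Omega_k$,
and $t_k\to\infty$. If $z$ is a limit point of $(z_k)$, it follows that
$B(z,ct/2)\subset B(x,t)$ has $\mu$-measure zero.

Steps 2 and 3 contradict Proposition \ref{p2.2}.
\end{proof}

It remains to derive porosity from the whole family of weights. Here we test with cut-off
rotations, as in \cite{jk15,jk17}.

\begin{prop}\label{p2.4}
Let $a>p-1$. If $(K_{p,a,F})$ holds for every nonempty closed $F\subset\partial\Omega$,
then $\partial\Omega$ is porous.
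\end{prop}

\begin{proof}
Fix $z\in\partial\Omega$. The constants in Steps 1--3 may depend on $z$.

\emph{Step 1. A uniform constant.} The closed subsets of $\partial\Omega$ that contain
$z$ form a compact metric space $\mathcal F$ in the Hausdorff distance. Let
$\mathcal F_m$ consist of those $F\in\mathcal F$ for which $(K_{p,a,F})$ holds with
constant $m$ for all Lipschitz $\bv:\rn\to\rn$. Hausdorff convergence implies uniform
convergence of $\rho_F$, so $\mathcal F_m$ is closed. By Baire's theorem, some
$\mathcal F_m$ with $m\in\mathbb N$ has an interior point.

Finite sets are dense in $\mathcal F$. So there are a finite set $F_0\ni z$ and
$0<\sigma<1/m$ such that $F_0\cap B(z,\sigma)=\{z\}$ and
$$F_0\cup F'\in\mathcal F_m\quad\text{for every closed }
F'\subset\partial\Omega\cap B(z,\sigma).$$
Call $(x,t)$ admissible if $x\in\Omega$, $|x-z|<\sigma/4$ and $0<t\le|x-z|/8$.

\emph{Step 2. If $(x,t)$ is admissible, $0<\delta\le1/2$, and $\rho\le\delta t$ on
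$\Omega\cap B(x,4t)$, then}
\begin{equation}\label{2.10}
|\Omega\cap B(x,t)|\le C\delta^{a-p+1}|\Omega\cap B(x,4t)| .
\end{equation}
By the pigeonhole principle, there is a shell $A=\{s\le|y-x|\le s+\delta t\}$ with
$2t\le s\le3t-\delta t$ and $|\Omega\cap A|\le2\delta|\Omega\cap B(x,4t)|$. Put
$$F=F_0\cup\{y\in\partial\Omega:\ \dist(y,A)\le\delta t\},\qquad w=\rho_F^a .$$
Then $F\in\mathcal F_m$, $\rho_F\le\delta t$ on $\Omega\cap A$, and $\rho_F\ge t/2$ on
$B(x,t)$.

Let $S$ be skew-symmetric with $|S|=1$. Let $\eta$ be the radial function that equals $1$
on $B(x,s)$, vanishes outside $B(x,s+\delta t)$, and is linear in between. The field
$\bv(y)=\eta(y)S(y-x)$ satisfies $D\bv=S$ on $B(x,s)$, $|\bv|\le3t$, and
$|\ez(\bv)|\le3\delta^{-1}\chi_A$. Apply $(K_{p,a,F})$. Since $3tm\le1/2$, the part of
the lower order term over $B(x,s)$ can be absorbed. We get
$$(t/2)^a|\Omega\cap B(x,t)|\le w(\Omega\cap B(x,s))\le C\delta^{-p}w(\Omega\cap A)
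\le C\delta^{a-p}t^a|\Omega\cap A| ,$$
which gives \eqref{2.10}.

\emph{Step 3. Interior balls.} Let $(x,t)$ be admissible. Put
$\theta(r)=|\Omega\cap B(x,r)|/|B(x,r)|$. Fix $\delta_0\le1/2$ so small that
$5^nC\delta_0^{a-p+1}\le1$, with $C$ from \eqref{2.10}, and put
$\theta_0=(\delta_0/5)^n$.

Suppose that $\theta(5t)<\theta_0$. Then $\Omega\cap B(x,5t)$ contains no ball of radius
$\delta_0t$, so $\rho\le\delta_0t$ on $\Omega\cap B(x,4t)$. By \eqref{2.10},
$\theta(t)\le\theta(5t)<\theta_0$. Iteration gives $\theta(5^{-j}t)<\theta_0$ for all
$j$. This is impossible, since $\theta(r)=1$ for $r\le\rho(x)$.

Applying this to $(x,t/5)$, we see that $\theta(t)\ge\theta_0$. So \eqref{2.10} fails for
some small $\delta=\delta_1$ that is independent of $(x,t)$. Hence
$\Omega\cap B(x,5t)$ contains a ball of radius $\delta_1t$ for every admissible $(x,t)$.

\emph{Step 4.} Let $|y-z|<\sigma/8$ and $r<\min\{\sigma/8,\diam\Omega/2\}$. If
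$B(y,r/4)$ meets $\partial\Omega$, then by connectedness $\Omega$ contains a point of
$B(y,r/4)$ and a point of $\partial B(y,3r/4)$. One of the two, call it $x$, satisfies
$|x-z|\ge r/4$. Then $(x,r/32)$ is admissible. By Step 3, $B(y,r)$ contains a ball of
radius $\delta_1r/32$ that lies in $\Omega$.

Thus in any case $B(y,r)$ contains a ball of comparable radius disjoint from
$\partial\Omega$. To finish, cover $\partial\Omega$ by finitely many of the balls
$B(z,\sigma/16)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t2.1} and \ref{t2.2}]
In Theorem \ref{t2.1}, (i) implies (iv) by Proposition \ref{p2.1}, and (iv) implies (ii).
Proposition \ref{p2.4} and the choice $F=\partial\Omega$ show that (ii) implies (iii).
Proposition \ref{p2.3} with $d=n$ shows that (iii) implies (i).

In Theorem \ref{t2.2}, (i) implies (ii) by Proposition \ref{p2.1}, and (ii) contains
(iii). Since $(D_d)$ with $d<n$ implies porosity, (iii) implies (i) by Proposition
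\ref{p2.3}.
\end{proof}

\section{Korn inequality on isoperimetric domains}

We now turn to exponents below the critical one, including $a=0$. Consider the
Sobolev--Poincar\'e inequality
$$
\|u-u_\Omega\|_{L^{n/(n-1)}(\Omega)}\le C\|\nabla u\|_{L^1(\Omega)},
\qquad u\in W^{1,1}(\Omega).\leqno(SP)
$$
It is equivalent to the relative isoperimetric inequality
$\min\{|E|,|\Omega\setminus E|\}^{(n-1)/n}\le C\,P(E;\Omega)$ for $E\subset\Omega$, where
$P(E;\Omega)$ is the perimeter of $E$ in $\Omega$; see \cite{maz11}. By H\"older's
inequality, $(SP)$ gives a constant $C_1$ such that
\begin{equation}\label{3.1}
\|u\|_{L^{n/(n-1)}(\Omega)}\le C_1\|\nabla u\|_{L^1(\Omega)}
\qquad\text{if }|\{u\ne0\}|\le|\Omega|/2 .
\end{equation}
This statement is invariant under dilations of $\Omega$.

\begin{thm}\label{t3.1}
Let $\Omega\subset\rn$, $n\ge2$, be a bounded domain that satisfies $(SP)$ and whose
boundary satisfies $(D_{n-1})$. Let $1<p<\infty$ and $0\le a<p-1$. Then
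$(\widetilde K_{p,a,F})$ holds for every nonempty closed $F\subset\partial\Omega$, with a
constant independent of $F$.
\end{thm}

The following lemma replaces the chain of Whitney cubes. Its proof produces a piecewise
rigid limit, as in \cite{cgp07}. Two different rigid motions can agree only on a set of
codimension two, so the pieces can be separated at no cost in perimeter. The
isoperimetric inequality then forces each piece to be large.

\begin{lem}\label{l3.1}
Under the assumptions of Theorem \ref{t3.1}, there are $\Lambda$ and $\ell_0$ with the
following property. For all $s>1$ and $\eta>0$ there is $C_\eta$ such that
$$|S_Q|\le\max_{Q'\in\cw_\Lambda(Q)}|S_{Q'}|
+|Q|^{-1/s}\big(C_\eta\|\ez(\bv)\|_{L^s(\Omega\cap\Lambda Q)}
+\eta\|D\bv\|_{L^s(\Omega\cap\Lambda Q)}\big)$$
whenever $Q\in\cw$, $\ell(Q)<\ell_0$, $\bv\in W^{1,s}_{\rm loc}(\Omega)^n$ and
$D\bv\in L^s(\Omega)$.
\end{lem}

\begin{proof}
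Fix $R\ge20\sqrt n$ so large that
\begin{equation}\label{3.2}
\big(R/(nC_1)\big)^n>20\sqrt n\,C_0R^{n-1}.
\end{equation}
Put $\Lambda=8R$ and $B=B(0,R)$, and choose $\ell_0$ with
$(\Lambda\ell_0)^n\le|\Omega|/2$.

Suppose that for some $s$ and $\eta$ the inequality fails with $C_\eta=k$, for a cube
$Q_k$ and a field $\bv_k$, $k=1,2,\dots$. After a translation and a dilation,
$Q_k=Q=[-\frac12,\frac12]^n$. The domain becomes $\Omega_k$, and we put
$\rho_k=\dist(\cdot,\partial\Omega_k)$. Normalize
$\|D\bv_k\|_{L^s(\Omega_k\cap\Lambda Q)}=1$, so that $|S_Q|\le1$. Subtract from $\bv_k$
its rigid motion $\br_Q$. The resulting fields $\bu_k$ satisfy $(\bu_k)_Q=0$,
$S_Q(\bu_k)=0$, and
\begin{equation}\label{3.3}
\begin{gathered}
\|D\bu_k\|_{L^s(\Omega_k\cap\Lambda Q)}\le C,\qquad
\|\ez(\bu_k)\|_{L^s(\Omega_k\cap\Lambda Q)}\le1/k,\\
|S_{Q'}(\bu_k)|\ge\eta\quad\text{for all }Q'\in\cw_\Lambda(Q).
\end{gathered}
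\end{equation}

\emph{Step 1. The limit.} Passing to a subsequence, $\rho_k\to\rho_\infty$ locally
uniformly. Let $\Sigma=\{\rho_\infty=0\}\cap\overline B$. By $(D_{n-1})$, the
$t$-neighborhood of $\Sigma$ has measure $O(t)$. Hence $|\Sigma|=0$ and
$\mathcal H^{n-1}(\Sigma)<\infty$.

Let $U_i$ be the components of $B\setminus\Sigma$. Use the Korn and Poincar\'e
inequalities on smooth subdomains of $U_i$, together with a diagonal subsequence. For
each $i$ we may assume that one of the following holds.

(a) Every compact subset of $U_i$ is disjoint from $\Omega_k$ for large $k$.

(b) Every compact subset of $U_i$ lies in $\Omega_k$ for large $k$, and
$|\bu_k|\to\infty$ in measure on it.

(c) Every compact subset of $U_i$ lies in $\Omega_k$ for large $k$, and
$\bu_k\to\br_i$ in $W^{1,s}_{\rm loc}(U_i)$, where $\br_i(x)=S_ix+b_i$ is a rigid
motion.

Let $E$ be the union of the components of type (c) with $\br_i=0$. By the normalization,
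$Q\subset E$.

\emph{Step 2. $E$ is thin.} Suppose that $y\in E$ and $\rho_\infty(y)>10\sqrt n$. For
large $k$, a Whitney cube $Q'_k$ of $\Omega_k$ containing $y$ has side at least $2$ and
diameter at most $\rho_k(y)\le2R$. Hence $(Q_k')^*\subset\Lambda Q$ and
$Q_k'\in\cw_\Lambda(Q)$. The cube $(Q_k')^*$ contains a fixed small ball around $y$, on
which $D\bu_k\to0$ in $L^s$. By \eqref{2.2} with exponent $s$, we get
$S_{Q_k'}(\bu_k)\to0$. This contradicts \eqref{3.3}.

So $\rho_\infty\le10\sqrt n$ on $E$, and $(D_{n-1})$ gives
\begin{equation}\label{3.4}
|E|\le20\sqrt n\,C_0R^{n-1}.
\end{equation}

\emph{Step 3. Every Lipschitz function $\phi$ with compact support in $B$ satisfies}
\begin{equation}\label{3.5}
\|\phi\|_{L^{n/(n-1)}(E)}\le C_1\int_E|\nabla\phi|\,dx .
\end{equation}
For $\delta>0$, apply \eqref{3.1} in $\Omega_k$ to $\phi\,(1-|\bu_k|/\delta)_+$. Let
$f_\delta=(1-|\br_i|/\delta)_+$ on the components of type (c), and $f_\delta=0$
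elsewhere. Since $s>1$, the functions $|D\bu_k|\chi_{\Omega_k}$ are equi-integrable on
$B$. Also, compact subsets of $B\setminus\Sigma$ exhaust $B$ in measure. Letting
$k\to\infty$, we therefore obtain
\begin{equation}\label{3.6}
\|\phi f_\delta\|_{L^{n/(n-1)}(B)}\le C_1\int_B|\nabla\phi|f_\delta\,dx
+C_1\|\phi\|_\infty\sum_iT_i(\delta).
\end{equation}
Here the sum runs over the components of type (c), and
$$T_i(\delta)=\delta^{-1}|S_i|\,|U_i\cap\{|\br_i|\le\delta\}| .$$

A nonzero skew-symmetric matrix has rank at least two. Hence $T_i(\delta)=O(\delta)$ for
each $i$. To dominate the sum, let $\pi_j$ be the orthogonal projection along $e_j$. If
$S_i\ne0$, then $|S_ie_j|\ge|S_i|/n$ for some $j$. Every line parallel to $e_j$ then
meets $\{|\br_i|\le\delta\}$ in a set of length at most $2n\delta/|S_i|$. So
$$T_i(\delta)\le2n\sum_{j=1}^n\mathcal H^{n-1}(\pi_j(U_i)).$$
A line containing $N$ points of $\Sigma$ meets at most $N+1$ of the sets $U_i$. By
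\cite[2.10.11]{fe69}, the integral of $N$ over the lines parallel to $e_j$ is at most
$\mathcal H^{n-1}(\Sigma)$. Thus
$$\sum_i\mathcal H^{n-1}(\pi_j(U_i))\le\mathcal H^{n-1}(\pi_j(B))
+\mathcal H^{n-1}(\Sigma)<\infty .$$
By dominated convergence, $\sum_iT_i(\delta)\to0$ as $\delta\to0$. Moreover,
$f_\delta\to\chi_E$ almost everywhere. So \eqref{3.6} gives \eqref{3.5}.

\emph{Step 4.} Let $V(t)=|E\cap B(0,t)|$, which is positive for $t>0$. Radial functions
$\phi$ in \eqref{3.5} give $V(t)^{(n-1)/n}\le C_1V'(t)$ for almost every $t\in(0,R)$.
Hence $|E|\ge(R/(nC_1))^n$. This contradicts \eqref{3.2} and \eqref{3.4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3.1}]
Choose $s>1$ with $a<q-1$, where $q=p/s$. We first check that $w=\rho_F^a$ is a
Muckenhoupt $A_q$ weight on $\rn$, uniformly in $F$. Let $B=B(x,r)$. If $\rho_F(x)\ge2r$,
then $w$ is comparable to a constant on $B$. Otherwise $w\le(3r)^a$ on $B$, and since
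$a/(q-1)<1$, condition $(D_{n-1})$ gives
$$\fint_Bw^{-1/(q-1)}\,dy\le\fint_B\rho^{-a/(q-1)}\,dy\le Cr^{-a/(q-1)} .$$
Consequently the Hardy--Littlewood maximal operator $\mathcal M$ is bounded on
$L^q(\rn,w)$; see \cite[Chapter V]{st93}. By H\"older's inequality, we also have
$L^p(\Omega,w)\subset L^s(\Omega)$.

Let $D\bv\in L^p(\Omega,w)$. After subtracting a rigid motion, we may assume that
$S_{Q_0}=0$. By Lemma \ref{l3.1}, Lemma \ref{l2.1} applies with $m_Q=|S_Q|$ and with
numbers $h_Q$ that satisfy
$$h_Q\le\Lambda^{n/s}\Big(C_\eta\mathcal M(|\ez(\bv)|^s\chi_\Omega)^{1/s}
+\eta\,\mathcal M(|D\bv|^s\chi_\Omega)^{1/s}\Big)\quad\text{on }Q .$$
Together with \eqref{2.4} and \eqref{2.5}, this gives
$$\int_\Omega|D\bv|^pw\,dx\le C(1+C_\eta^p)\int_\Omega|\ez(\bv)|^pw\,dx
+C\eta^p\int_\Omega|D\bv|^pw\,dx ,$$
where $C$ is independent of $\eta$ and $F$. Choose $\eta$ with $C\eta^p\le1/2$ and absorb
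the last term.
\end{proof}

\begin{rem}
Suppose that $\partial\Omega$ satisfies $(D_{n-1})$. If $0\le a<p-1$, then
$\rho^a\in A_p$, so $(K_{p,a})$ holds for all $\bv\in C_0^\infty(\Omega)^n$ by the
weighted Calder\'on--Zygmund theory; see \cite{drs10}. Together with Theorem \ref{t2.2},
this settles the inequality for compactly supported fields on such domains. It holds on
all of them when $0\le a<p-1$, and exactly on the John domains when $a\ge p-1$.
\end{rem}

\section{Examples}

The first example shows that the bounds on $a$ in Theorems \ref{t2.1} and \ref{t2.2} are
optimal. The second shows that porosity cannot be removed from Theorem \ref{t2.1}(iii).

\medskip
\noindent{\bf Example 4.1.} \emph{For each $d\in[n-1,n)$ there is a bounded domain
$\Omega\subset\rn$ which satisfies $(D_d)$ and is not John, such that
$(\widetilde K_{p,a,F})$ holds, uniformly in the closed set $F\subset\partial\Omega$,
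whenever $1<p<\infty$ and $0\le a<p-n+d$.}
\medskip

Let $\gamma\subset[0,1]\times[0,\frac12]$ be the von Koch curve of dimension $d-n+2$ from
$(0,0)$ to $(1,0)$. For $d=n-1$ it is a segment. Put
$$H=(0,1)\times(-1,1)\times(0,1)^{n-2},\qquad\Gamma=\gamma\times[0,1]^{n-2}.$$
The wall $\Gamma$ is Ahlfors $d$-regular. It splits $H$ into an upper part $G^+$ and a
lower part $G^-$. Each part is the product of a quasidisc and a cube, hence a John
domain. We denote the John centers by $x^\pm$.

For small $\delta$, let $Z$ be a maximal $4\delta$-separated subset of
$\{z\in\Gamma:\dist(z,\partial H)\ge1/4\}$. Then $N=\#Z\ge c\delta^{-d}$, and a ball of
radius $t\ge\delta$ contains at most $C(t/\delta)^d$ points of $Z$. We open a window at
each point of $Z$:
$$H_\delta=G^+\cup G^-\cup\bigcup_{z\in Z}B(z,\delta),\qquad
\rho_\delta=\dist(\cdot,\partial H_\delta).$$
Note that $\rho_\delta\le2\delta$ on $\Gamma$.

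We claim that for every nonempty closed $F\subset\rn\setminus H_\delta$ and
$w=\rho_F^a$,
\begin{equation}\label{4.1}
\int_{G^+}|D\bv|^pw\,dx\le C\int_{G^-}|D\bv|^pw\,dx
+C\int_{H_\delta}|\ez(\bv)|^pw\,dx ,
\end{equation}
with $C$ independent of $\delta$ and $F$.

Put $w_0=w(x^+)$. Since $\rho_F$ is $1$-Lipschitz and $\rho_F\ge\rho_\delta$, we have
$cw_0\rho_\delta^a\le w\le Cw_0$ on $H_\delta$. We use the notation of Section 2.1 for
the Whitney cubes of $H_\delta$. Let $P^\pm$ be Whitney cubes containing $x^\pm$. For
small $\delta$ they lie in $G^\pm$ and have size comparable to $1$. By Proposition
\ref{p2.1} on $G^+$, it suffices to prove
\begin{equation}\label{4.2}
|S_{P^+}-S_{P^-}|\le C\Big(\int_{H_\delta}|\ez(\bv)|^p\rho_\delta^a\,dx\Big)^{1/p}.
\end{equation}

For $z\in Z$, choose points of $G^+$ and $G^-$ in $B(z,\delta/4)$. The segment between
them and their John curves form a curve from $x^-$ to $x^+$, along which
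$\rho_\delta(y)\ge c(\delta+|y-z|)$. This gives a chain $\mathcal C_z$ of distinct
touching Whitney cubes from $P^-$ to $P^+$, with $\ell(P)\ge c(\delta+\dist(P,z))$ for
$P\in\mathcal C_z$. By \eqref{2.3}, the rigid motion $\br=\br_{P^+}-\br_{P^-}$ satisfies
$$|\br(z)|\le C\sum_{P\in\mathcal C_z}\ell(P)g_P .$$

A cube $P$ belongs to at most $C(\ell(P)/\delta)^d$ of these chains. At most
$C\ell^{-d}$ cubes of side $\ell$ occur in them. We average over $z$ and use H\"older's
inequality, with $p'=p/(p-1)$:
$$\frac1N\sum_{z\in Z}|\br(z)|\le C\sum_P\ell(P)^{d+1}g_P
\le C\Big(\sum_P\ell(P)^{n+a}g_P^p\Big)^{1/p}
\Big(\sum_{j\ge0}2^{-j(p-n+d-a)p'/p}\Big)^{1/p'} .$$
The last series converges because $a<p-n+d$. So the average is bounded by the right side
of \eqref{4.2}.

On the other hand, let $S=S_{P^+}-S_{P^-}\ne0$ and $\tau\ge\delta$. The set
$\{|\br|\le\tau|S|\}$ lies within distance $C\tau$ of an $(n-2)$-plane. Hence it contains
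at most $C\tau^{2-n}(\tau/\delta)^d$ points of $Z$. Since $d>n-2$, this number is at most
$N/2$ for a small fixed $\tau$. So the average above is at least $\tau|S|/2$. This proves
\eqref{4.2}, and with it \eqref{4.1}.

Now choose small numbers $\delta_k\to0$, and put $T_k(x)=4^{-k}(x+e_2)+2^{-k}e_1$ for
$k\ge2$. Let $\Omega$ be the union of the cube $(0,1)\times(-1,0)\times(0,1)^{n-2}$, the
rooms $T_k(H_{\delta_k})$, and the open bottom faces of these rooms. The rooms have
geometrically decreasing sizes, and $\partial\Omega$ satisfies $(D_d)$.

A curve from $T_k(x^+)$ to a fixed point of the cube must cross $T_k(\Gamma)$. It does so
after length at least $c4^{-k}$, at a point where $\rho\le2\delta_k4^{-k}$. So $\Omega$
is not John.

Replacing each room by $T_k(G^-)$ gives a John domain $\Omega_0\subset\Omega$. Apply
Proposition \ref{p2.1} on $\Omega_0$, and let $S$ be the resulting skew-symmetric matrix.
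Then apply the rescaled inequality \eqref{4.1} to $\bv(x)-Sx$ in every room, and sum over
$k$. This gives $(\widetilde K_{p,a,F})$.

\begin{itemize}
\item[(1)] {\bf Sharpness of Theorem \ref{t2.2}.} For each $d\in[n-1,n)$, the theorem
fails for every $a\in[0,p-n+d)$.

\item[(2)] {\bf Sharpness of Theorem \ref{t2.1}.} Given $0\le a<p$, choose $d$ with
$p-n+d>a$. Then (ii) and (iii) hold, but (i) does not.

\item[(3)] {\bf Theorem \ref{t3.1} goes beyond John domains.} For $d=n-1$ the wall is
flat, and the windows cover a fixed fraction of it. The $L^1$ trace inequality on its two
sides gives $|u_{G^+}-u_{G^-}|\le C\|\nabla u\|_{L^1(H_\delta)}$. Combining this with
$(SP)$ on $\Omega_0$ and on the boxes $T_k(G^+)$, we see that $\Omega$ satisfies $(SP)$.
\end{itemize}

\noindent{\bf Example 4.2.} \emph{There is a bounded domain $\Omega\subset\rn$ which is
not John, such that $(\widetilde K_{p,a,\partial\Omega})$ holds for all $1<p<\infty$ and
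all $a\ge0$.}
\medskip

Let $G=(0,1)^n$ and $\sigma=\dist(\cdot,\partial G)$. Split each Whitney cube $P$ of $G$
into dyadic cubes $q$ of side $h_q=\ell(P)^2$. Let $\Omega$ be $G$ with the centers $x_q$
of all these cubes removed. On $q$ we have $\rho(y)\sim|y-x_q|$ and $h_q\sim\sigma^2$. In
particular $\rho\le C\sigma^2$, so $\Omega$ is not John.

The punctured cubes are similar copies of one John domain. By Proposition \ref{p2.1},
there are skew-symmetric matrices $S_q$ with
\begin{equation}\label{4.3}
\int_q|D\bv-S_q|^p\rho^a\,dy\le C\int_q|\ez(\bv)|^p\rho^a\,dy .
\end{equation}
Let $\br_q$ be the rigid motion with gradient $S_q$ that has the same mean as $\bv$ on
the shell $\{h_q/8<|y-x_q|<h_q/4\}$. Let $\eta_q$ be the radial function that increases
linearly from $0$ to $1$ across this shell and is constant on either side. Put
$\bu=\br_q+\eta_q(\bv-\br_q)$ on $q$. Then $\bu\in W^{1,p}_{\rm loc}(G)^n$. By
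\eqref{4.3} and the Poincar\'e inequality on the shell,
$$h_q^a\int_q|\ez(\bu)|^p\,dy\le C\int_q|\ez(\bv)|^p\rho^a\,dy .$$
Apply Proposition \ref{p2.1} to $\bu$ on $G$, with the weight $\sigma^{2a}$. Since
$D\bu=S_q$ on $B(x_q,h_q/8)$, we obtain a skew-symmetric matrix $S$ with
$$\sum_qh_q^{n+a}|S_q-S|^p\le C\int_G|D\bu-S|^p\sigma^{2a}\,dy
\le C\int_\Omega|\ez(\bv)|^p\rho^a\,dy .$$
Together with \eqref{4.3}, this is $(\widetilde K_{p,a,\partial\Omega})$.

\end{document}
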